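# Symbolic blenders, robust cycles and robust mixing from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos, Ki and Raibekas proved that the covering property produces symbolic blender-horseshoes. They deduced that a horseshoe times the identity can be deformed into diffeomorphisms with robust heterodimensional cycles and robustly mixing non-hyperbolic sets. We prove the blender theorem from a single one-step inequality, with an explicit neighbourhood. The same inequality gives both applications, for one explicit arc and all co-indices at once.

## 1. Statements and background

Manifolds are Riemannian, connected and without boundary. Let $\Sigma$ be the space of two-sided sequences in a finite alphabet, with shift $\tau$. For $0<\nu<1$ put
$$d(\xi,\eta)=\nu^{\min\{|j|\,:\ \xi_j\ne\eta_j\}}.$$
The *future* of $\xi$ is $(\xi_j)_{j\ge0}$ and its *past* is $(\xi_j)_{j<0}$. Write $W^s(\omega)$ for the set of sequences with future $\omega$, and $W^u(\omega)$ for the set with past $\omega$. Their diameters are $\nu$ and $1$.

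A *skew product* is a homeomorphism $\Psi(\xi,x)=(\tau\xi,\psi_\xi x)$ of $\Sigma\times M$, where the $\psi_\xi$ are diffeomorphisms of $M$. We write $\Psi^n(\xi,x)=(\tau^n\xi,\psi^n_\xi x)$.

### The blender theorem

We use the definitions of [BKR]. Fix the alphabet $\{1,\dots,k\}$, a relatively compact open set $D\subset M$, and constants $0<\alpha\le1$ and $\nu^\alpha<\lambda<\beta<1$. Let $\mathcal S$ be the set of skew products such that $\psi_\xi(\overline D)\subset D$ and, for $x,y\in\overline D$,
$$\lambda\, d(x,y)\le d(\psi_\xi x,\psi_\xi y)\le\beta\, d(x,y),$$
$$d(\psi_\xi^{\pm1}x,\psi_\eta^{\pm1}x)\le C_\Psi\, d(\xi,\eta)^\alpha\quad\text{if }\xi_0=\eta_0 .$$
Here $C_\Psi$ is the least such constant. The distance on $\mathcal S$ is
$$d_{\mathcal S}(\Phi,\Psi)=\sup_{\xi\in\Sigma,\ x\in\overline D}d(\phi_\xi x,\psi_\xi x)+|C_\Phi-C_\Psi|.$$
Let $\Gamma_\Psi$ be the maximal invariant set of $\Psi$ in $\Sigma\times\overline D$. A map $\Phi$ is *one-step* if $\phi_\xi=\phi_{\xi_0}$. In that case $C_\Phi=0$.

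A *$\delta$-horizontal disc in $\Sigma\times B$* is the graph of a map $h:W^s(\omega)\to B$ with an $\alpha$-Hölder constant $C$ satisfying $C\nu^\alpha<\delta$. The image of $h$ lies in the open $\delta$-ball about any of its points, so the further requirement in [BKR] that it lie in such a ball is automatic.

**Theorem 1** ([BKR, Theorem C]). *Let $\Phi\in\mathcal S$ be one-step, and let $B\subset D$ be a nonempty open set with*
$$\overline B\subset\phi_1(B)\cup\dots\cup\phi_k(B).$$
*By the Lebesgue number lemma, choose $\delta>0$ so that each $2\delta$-ball centred in $\overline B$ lies in some $\phi_i(B)$. Put $\theta=\nu^\alpha/\lambda<1$. If $\Psi\in\mathcal S$ and $d_{\mathcal S}(\Phi,\Psi)<(1-\theta)\delta$, then $\Gamma_\Psi$ meets every $\delta$-horizontal disc in $\Sigma\times B$.*

Every point lies in its own local strong unstable set, so $W^{uu}_{loc}(\Gamma_\Psi)$ also meets every such disc. This is the definition in [BKR] of $\Gamma_\Phi$ being a symbolic $cs$-blender-horseshoe with superposition domain $B$.

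### The applications

A *horseshoe* is a hyperbolic basic set on which the map is conjugate to a full shift on at least two symbols. The *index* of a transitive hyperbolic set is the dimension of its stable bundle. Two such sets form a *heterodimensional cycle of co-index $j\ge1$* if their indices differ by $j$ and the stable set of each meets the unstable set of the other.

**Theorem 2** (containing [BKR, Theorems A and B]). *Let $N$ and $M$ be compact, as in [BKR, §5], with $c=\dim M\ge1$. Let $F$ be a $C^1$ diffeomorphism of $N$ with a horseshoe $\Lambda$. There is an arc $(f_\varepsilon)_{0\le\varepsilon\le\varepsilon_0}$ of $C^1$ diffeomorphisms of $N\times M$, with $f_0=F\times\mathrm{id}$, such that for every $\varepsilon>0$:*

**(A)** *$f_\varepsilon$ has heterodimensional cycles of co-indices $1,\dots,c$, which persist between the continuations of the hyperbolic sets for every $g$ sufficiently $C^1$-close to $f_\varepsilon$;*

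**(B)** *every such $g$ has a non-hyperbolic, topologically mixing invariant set $\Delta_g$ homeomorphic to $\Lambda\times M$.*

### Previous proofs

Blenders, and the method of finding intersections by iterating discs, are due to Bonatti and Díaz [BD]. Bochi, Bonatti and Díaz [BBD] made an invariant family of discs the definition of a smooth blender. Nassiri and Pujals [NP] obtained symbolic blenders from the covering property for one-step perturbations.

The Hölder case is due to [BKR]. That proof estimates the distortion of $n$-fold compositions. It then controls, by induction, nested pieces of the disc and the unions of their preimages over cylinders. Barrientos and Raibekas extended the criterion in [BR2, Theorem 3.8]. Their outline [BR2, §2.1] is the shortest earlier argument I know. It iterates strong stable leaves, so it presupposes that lamination and treats only those discs.

For the applications, [BR1, Theorem A] gives an arc for each prescribed co-index when the horseshoe has sufficiently many symbols. The streamlined mixing criterion in [BR3] uses the strong laminations, dense invariant manifolds of a periodic point, and the inclination lemma. This line of work passes from skew products to diffeomorphisms through the Hölder regularity theorems of Gorodetski [G] and Ilyashenko–Negut [IN].

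### What is new

The principle of iterating discs is classical. The simplifications are the following.

1. **The discs in Theorem 1 already form an invariant family.** One inequality, (1) below, shows this. No estimate on compositions, invariant lamination or invariant graph theorem is needed.
2. **One blender gives both applications directly.** We need no second blender, blender activation, robustly dense basins or inclination lemma.
3. **The fibre maps are chosen once, independently of $\varepsilon$.** They are realized by flowing slowly near periodic orbits of $F$. Thus two symbols suffice, and nothing is assumed about the rates of $F$.
4. **A short doubling argument replaces the Hölder regularity theorems.** It requires only that $F$ be $C^1$.

Section 2 is the entire proof of Theorem 1. Theorem 2 also uses the continuation of hyperbolic sets and the classical persistence theorem of Hirsch, Pugh and Shub, stated in Section 4. No result of [BKR] is used.

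## 2. Proof of Theorem 1

We first record that covering is stable.

**Lemma 3.** *Let $\phi,\psi$ be homeomorphisms of $M$ with $d(\phi x,\psi x)<\delta$ on the closure of an open set $B$. If $\phi(B)$ contains the open $2\delta$-ball about $z$, then $\psi(B)$ contains the open $\delta$-ball about $z$.*

*Proof.* The $\delta$-ball is connected and contains the point $\psi(\phi^{-1}z)$ of $\psi(B)$. It misses $\partial\psi(B)=\psi(\partial B)$, because $\phi(\partial B)$ misses the $2\delta$-ball. ∎

*Proof of Theorem 1.* Call a $\delta$-horizontal disc in $\Sigma\times B$ simply a disc. We claim that the preimage under $\Psi$ of any disc contains a disc.

Let the disc be the graph of $h:W^s(\omega)\to B$, with constant $C$. By Lemma 3 and the choice of $\delta$, there is a symbol $i$ such that the image of $h$ lies in $\psi_\xi(B)$ whenever $\xi_0=i$. So the preimage contains the graph of
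$$h':W^s(i\omega)\to B,\qquad h'(\xi)=\psi_\xi^{-1}h(\tau\xi).$$
On $W^s(i\omega)$ we have $d(\tau\xi,\tau\eta)=\nu\,d(\xi,\eta)$. The triangle inequality through the point $\psi_\xi^{-1}h(\tau\eta)\in B$ gives
$$d(h'\xi,h'\eta)\le\lambda^{-1}d(h\tau\xi,h\tau\eta)+C_\Psi\, d(\xi,\eta)^\alpha\le(\theta C+C_\Psi)\,d(\xi,\eta)^\alpha. \tag{1}$$
Since $(\theta C+C_\Psi)\nu^\alpha<\theta\delta+(1-\theta)\delta=\delta$, the graph of $h'$ is a disc. This proves the claim.

Given a disc $H_0$, choose discs $H_{j+1}\subset\Psi^{-1}H_j$. The nonempty compact sets $\Psi^jH_j$ decrease, so they have a common point $p\in H_0$. Its backward orbit lies in $\Sigma\times B$. Its forward orbit lies in $\Sigma\times D$, since $\psi_\xi(\overline D)\subset D$. Hence $p\in\Gamma_\Psi$. ∎

## 3. A criterion for mixing and cycles

From now on $M$ is compact and $\Sigma$ is any full shift. We give $\Sigma\times M$ the sum metric.

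### Data depending only on $M$

In a chart $\mathbb R^c\subset M$, let $B$ and $D$ be the open balls about $0$ of radii $1$ and $3$. Consider smooth vector fields on $M$ of three kinds.

- For $a\in\overline B$, take a field equal to $(\log 2)(2a-x)$ on $\overline D$. Its time-one map on $\overline D$ is $x\mapsto a+x/2$. This sends $\overline D$ into $D$ and $0$ to $a$.
- For $a\in M$, take a field whose time-one map sends $0$ to $a$, together with its negative. For $a\ne0$, extend the velocity of an embedded arc from $0$ to $a$.
- For $j=1,\dots,c$, take a field with a hyperbolic zero at $0$ of stable dimension $c-j$.

By compactness, we can select finitely many of these fields $X_1,\dots,X_m$, with time-one maps $\phi_i$, such that $X_1,\dots,X_k$ are of the first kind and
$$\overline B\subset\bigcup_{i\le k}\phi_i(B),\qquad M=\bigcup_{i\le m}\phi_i(B)=\bigcup_{i\le m}\phi_i^{-1}(B).$$
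We include the $c$ fields of the third kind in the list.

Apply the Lebesgue number lemma and Lemma 3 to these three covers. We obtain $\delta>0$ and small $C^1$-open neighbourhoods $\mathcal U_i$ of $\phi_i$ in $\mathrm{Diff}^1(M)$ with the following properties.

**(P1)** For each $E\subset M$ of diameter at most $\delta$, there are $i,i'$ such that $\psi^{-1}(E)\subset B$ for all $\psi\in\mathcal U_i$, and $\psi(E)\subset B$ for all $\psi\in\mathcal U_{i'}$. If $E\subset B$, we can take $i\le k$.

**(P2)** For $i\le k$, each $\psi\in\mathcal U_i$ maps $\overline D$ into $D$ and is $\frac23$-Lipschitz on $\overline D$ in the chart.

### Two hypotheses

For the rest of this section, $\Psi$ is a skew product satisfying the following.

**(H1)** For all $\xi,\eta\in\Sigma$ and $x,y\in M$,
$$d(\psi_\xi^{\pm1}x,\psi_\eta^{\pm1}y)\le\nu^{-1/2}\,d(x,y)+(1-\nu^{1/2})\,\delta\,d(\xi,\eta).$$

**(H2)** There are words $w_1,\dots,w_m$ of a common length $n$ such that $\psi^n_\xi\in\mathcal U_i$ whenever the future of $\xi$ begins with $w_i$.

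An *$s$-disc* is the graph of a $\delta$-Lipschitz map $W^s(\omega)\to M$. A *$u$-disc* is the graph of a $\delta$-Lipschitz map $W^u(\omega)\to M$. The projection of either to $M$ has diameter at most $\delta$.

**Lemma 4.**

*(a) Let $w$ be a word of length $j$. If $H$ is an $s$-disc over $W^s(\omega)$, the part of $\Psi^{-j}H$ over $W^s(w\omega)$ is an $s$-disc. If $H$ is a $u$-disc over $W^u(\omega)$, the part of $\Psi^jH$ over $W^u(\omega w)$ is a $u$-disc.*

*(b) Every point $p$ lies in an $s$-disc $H^s(p)$ and a $u$-disc $H^u(p)$ such that $\Psi^jH^s(p)$ and $\Psi^{-j}H^u(p)$ have diameter at most $(1+\delta)\nu^j$ for all $j\ge0$.*

*Proof.* (a) It suffices to take $j=1$. For an $s$-disc, the computation (1) with (H1) bounds the new Lipschitz constant by
$$\nu^{-1/2}\nu\delta+(1-\nu^{1/2})\delta=\delta .$$
For a $u$-disc the new graph is given by $h'(\tau\xi)=\psi_\xi h(\xi)$. The sequences involved agree at all indices $\le0$, so $d(\xi,\eta)=\nu\,d(\tau\xi,\tau\eta)$. The new constant is at most
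$$\nu\big(\nu^{-1/2}\delta+(1-\nu^{1/2})\delta\big)\le\delta .$$

(b) Pull back the constant $s$-disc through $\Psi^lp$ by $\Psi^l$. By (a), this gives an $s$-disc $H_l\ni p$ such that $\Psi^jH_l$ lies in an $s$-disc for every $j\le l$. The projection of $\Psi^jH_l$ to $\Sigma$ has diameter at most $\nu^j$, so $\operatorname{diam}\Psi^jH_l\le(1+\delta)\nu^j$. By Arzelà–Ascoli, a subsequence of the $H_l$ converges to the required $H^s(p)$. The construction of $H^u(p)$ is the same with time reversed. ∎

Put $T=\Psi^n$ and call $w_1,\dots,w_k$ the *contracting words*. Let $K$ be the compact set of points $(\xi,x)\in\Sigma\times\overline D$ whose future begins with a contracting word.

Suppose the past of $\xi$ is a concatenation of contracting words. By (P2), the sets $\psi^{nj}_{\tau^{-nj}\xi}(\overline D)$ decrease and have diameter at most $6(2/3)^j$ in the chart. They shrink to the point
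$$\gamma(\xi)=\lim_{j\to\infty}\psi^{nj}_{\tau^{-nj}\xi}(0). \tag{2}$$
The limit is uniform, so $\gamma$ is continuous. By construction,
$$\operatorname{graph}\gamma=\{p:\ T^{-j}p\in K\text{ for all }j\ge1\}. \tag{3}$$
Consequently $\Gamma=\bigcap_{j\in\mathbb Z}T^jK$ is the graph of $\gamma$ over the two-sided concatenations of contracting words that have a word starting at index $0$. In particular, $T|_\Gamma$ is conjugate to a full shift.

**Proposition 5.** *The map $\Psi$ is topologically mixing. For every $p\in\Sigma\times M$, the stable set of $p$ meets the unstable set of some point of $\Gamma$, and the unstable set of $p$ meets the stable set of some point of $\Gamma$.*

*Proof.* We use two facts.

**(U)** If $H$ is a $u$-disc, then $TH$ contains a $u$-disc in $\Sigma\times B$.

**(S)** If $H$ is an $s$-disc, then $T^{-1}H$ meets $\operatorname{graph}\gamma$.

For (U), apply (P1) to the projection of $H$ to $M$, and use Lemma 4(a) with the word $w_{i'}$. For (S), the same argument gives an $s$-disc $H_0\subset T^{-1}H$ in $\Sigma\times B$. From then on (P1) supplies contracting words, so there are $s$-discs $H_{j+1}\subset T^{-1}H_j$ in $K\cap(\Sigma\times B)$. A common point of the nested compact sets $T^jH_j$ lies in $\operatorname{graph}\gamma$ by (3).

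*Intersections.* By (S), $H^s(p)$ contains a point whose backward $T$-orbit eventually stays in $K$. By (U), $TH^u(p)$ contains a point of $\Sigma\times B$ with future $w_1w_1\cdots$, and its forward $T$-orbit stays in $K$ by (P2).

Each of these half-orbits accumulates only on $\Gamma$. Its base sequence agrees, in the relevant tail, with that of some point of $\Gamma$. Since $\Gamma$ is a continuous graph, the half-orbit is asymptotic to the orbit of that point. By Lemma 4(b), $H^s(p)$ and $H^u(p)$ lie in the stable and unstable sets of $p$, so both intersections follow.

*Mixing.* Let $U,V$ be nonempty open sets. We show that $T^jU\cap V\ne\emptyset$ for all large $j$. For this purpose we may replace $U$ and $V$ by any of their $T$-iterates.

If $v\in V$ and $j$ is large, Lemma 4(b) gives $H^s(T^{-j}v)\subset T^{-j}V$. Likewise, some iterate of $U$ contains a $u$-disc. By (S) and (U), we may therefore assume that $V$ contains a point $p=(\xi,\gamma(\xi))$ and that $U$ contains a $u$-disc $H\subset\Sigma\times B$.

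Let $q_j$ be the point of $H$ with the same future as $\tau^{-nj}\xi$. This future begins with $j$ contracting words, so $q_j,Tq_j,\dots,T^{j-1}q_j\in K$. Any limit point of $(T^jq_j)$ thus lies over $\xi$ and has all its negative $T$-iterates in $K$. By (3) it equals $p$. Hence $T^jq_j\to p$, and $T^jU$ meets $V$ for all large $j$.

Applying this to $U,\Psi U,\dots,\Psi^{n-1}U$ shows that $\Psi$ is mixing. ∎

## 4. Proof of Theorem 2

### The arc

Identify $F|_\Lambda$ with the shift on $\Sigma$. Choose points $\xi^1,\dots,\xi^m$ on distinct periodic orbits, and disjoint clopen neighbourhoods $C_i\subset\Lambda$ of these orbits. Let $\chi_i$ be a smooth function on $N$ equal to $1$ near $C_i$ and to $0$ near $\Lambda\setminus C_i$. Define
$$Y_z=\sum_{i=1}^m\chi_i(z)X_i,\qquad f_\varepsilon(z,x)=\big(Fz,\ e^{\varepsilon Y_z}x\big),$$
where $e^{tY}$ denotes the flow of $Y$. This is an arc of $C^1$ diffeomorphisms starting at $F\times\mathrm{id}$.

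The $\chi_i$ are locally constant near $\Lambda$. So along $\Lambda\times M$, the derivative of $f_\varepsilon$ is the direct sum of $DF$ and the derivative of $e^{\varepsilon Y_z}$. For small $\varepsilon$, the lamination of $\Lambda\times M$ by the fibres $\{\xi\}\times M$ is therefore normally hyperbolic. We use the following classical result.

**Persistence theorem** ([HPS, §§6–7]). *Suppose that a $C^1$ diffeomorphism $f$ of $N\times M$ maps $\{\xi\}\times M$ onto $\{F\xi\}\times M$ for each $\xi\in\Lambda$, and is normally hyperbolic to this lamination. For every $g$ sufficiently $C^1$-close to $f$, there are $C^1$ maps $Q_\xi:M\to N$, continuous in $\xi\in\Lambda$, whose graphs $L_\xi=\{(Q_\xi x,x):x\in M\}$ are disjoint and satisfy $g(L_\xi)=L_{F\xi}$. As $g\to f$, the map $Q_\xi$ tends in $C^1$ to the constant $\xi$, uniformly in $\xi$.*

Apply this to $f=f_\varepsilon$ and put $\Delta_g=\bigcup_\xi L_\xi$. The homeomorphism $(\xi,x)\mapsto(Q_\xi x,x)$ from $\Sigma\times M$ to $\Delta_g$ identifies $g|_{\Delta_g}$ with a skew product $\Psi_g$. Writing $\pi_N,\pi_M$ for the projections, its fibre maps satisfy
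$$\psi_\xi x=\pi_M\, g(Q_\xi x,x),\qquad \psi_\xi^{-1}x=\pi_M\, g^{-1}(Q_{\tau\xi}x,x). \tag{4}$$
As $g\to f_\varepsilon$, we have $\psi_\xi^{\pm1}\to e^{\pm\varepsilon Y_\xi}$ in $C^1$, uniformly in $\xi$.

We now check (H1) and (H2). In both checks, $\varepsilon>0$ is first taken small and $g$ is then taken close to $f_\varepsilon$.

### Checking (H1)

We fix constants depending only on $F$. By hyperbolicity there is $R\ge1$ such that $\max_\pm\|DF^{\pm R}v\|\ge5\|v\|$ for every tangent vector $v$ at a point of $\Lambda$. By uniform continuity of the derivatives, there is $r>0$ such that
$$\max_\pm d_N(F^{\pm R}z,F^{\pm R}z')\ge4\,d_N(z,z') \tag{5}$$
whenever $z,z'$ are within $r$ of the same point of $\Lambda$.

Give $\Sigma$ the metric with $\nu=2^{-1/R}$, so that $\tau^{\pm R}$ are $2$-Lipschitz. Choose $s_0>0$ such that $d(\xi,\eta)\le s_0$ implies $d_N(\xi,\eta)\le r/2$. Put $A=\operatorname{diam}(N)/s_0$.

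Next fix $\sigma\in(0,1]$ with $\sigma A/\nu\le(1-\nu^{1/2})\delta$. For small $\varepsilon$ and $g$ close to $f_\varepsilon$, the map $g$ is $C^1$-close to $F\times\mathrm{id}$, and the following hold.

- For each $x$ and $j\in\{\pm1,\pm R\}$, the map $z\mapsto\pi_Mg^j(z,x)$ is $\sigma$-Lipschitz.
- For each $x$, the maps $z\mapsto\pi_Ng^{\pm R}(z,x)$ satisfy (5) with $3$ in place of $4$.
- Each $Q_\xi$ is $1$-Lipschitz and stays within $r/2$ of $\xi$.
- Each $\psi_\xi^{\pm1}$ is $\nu^{-1/2}$-Lipschitz.

Define
$$\rho(s)=\sup\{d_N(Q_\xi x,Q_\eta x):\ x\in M,\ d(\xi,\eta)\le s\}.$$
Suppose $d(\xi,\eta)\le s\le s_0$, and put $z=Q_\xi x$ and $z'=Q_\eta x$. Both points are within $r$ of $\xi$. For $j=\pm R$ write
$$g^j(z,x)=(Q_{\tau^j\xi}\,y,\ y),\qquad g^j(z',x)=(Q_{\tau^j\eta}\,y',\ y').$$
The first three properties give, for one of the two values of $j$,
$$3\,d_N(z,z')\le d_N(Q_{\tau^j\xi}\,y,\ Q_{\tau^j\eta}\,y')\le\rho(2s)+d(y,y')\le\rho(2s)+d_N(z,z').$$
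Thus $\rho(s)/s\le\rho(2s)/(2s)$ for $s\le s_0$. Doubling $s$ until it exceeds $s_0$ shows that $\rho(s)\le As$ for all $s>0$. By (4),
$$d(\psi_\xi^{\pm1}x,\psi_\eta^{\pm1}x)\le\sigma A\nu^{-1}d(\xi,\eta)\le(1-\nu^{1/2})\,\delta\,d(\xi,\eta).$$
Together with the fourth property, this gives (H1).

### Checking (H2)

Choose $t$ such that, for each $i$, every sequence agreeing on $[-t,t]$ with a point of the orbit of $\xi^i$ belongs to $C_i$. Put
$$n=\lfloor1/\varepsilon\rfloor,\qquad w_i=\xi^i_0\cdots\xi^i_{n-1}.$$
If the future of $\xi$ begins with $w_i$, then $Y_{\tau^j\xi}=X_i$ for $t\le j<n-t$. The fibre map of $f_\varepsilon^n$ over $\xi$ is therefore $e^{(n-2t)\varepsilon X_i}$, composed on each side with $t$ maps from the list $\mathrm{id},e^{\varepsilon X_1},\dots,e^{\varepsilon X_m}$.

The number $t$ does not depend on $\varepsilon$. So these finitely many compositions tend in $C^1$ to $\phi_i=e^{X_i}$ as $\varepsilon\to0$, and they lie in $\mathcal U_i$ for all small $\varepsilon$. For each such $\varepsilon$, openness of the $\mathcal U_i$ gives (H2) for all $g$ close to $f_\varepsilon$.

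### Conclusion

Fix a small $\varepsilon>0$ and write $f=f_\varepsilon$. Proposition 5 applies to $\Psi_g$ for every $g$ near $f$. In particular, $g$ is topologically mixing on $\Delta_g\cong\Lambda\times M$.

Let $\Gamma_g\subset\Delta_g$ correspond to the set $\Gamma$ of Section 3, and put $\Omega_g=\bigcup_{0\le j<n}g^j\Gamma_g$. By (P2) and the direct sum form of $Df$, the set $\Omega_f$ is hyperbolic of index $\operatorname{ind}\Lambda+c$. It is transitive because $f^n|_{\Gamma_f}$ is a full shift.

The limit (2) is uniform in $g$, so $\gamma_g\to\gamma_f$ uniformly as $g\to f$. Corresponding orbits in $\Omega_g$ and $\Omega_f$ therefore stay uniformly close for all time. This property characterizes the hyperbolic continuation, so $\Omega_g$ is the continuation of $\Omega_f$.

For $j=1,\dots,c$, let $X_i$ be the field of the third kind with stable dimension $c-j$. Then $P_j=(\xi^i,0)$ is a hyperbolic periodic point of $f$ of index $\operatorname{ind}\Lambda+c-j$. Its continuation $P_{j,g}$ lies in $\Delta_g$, because the hyperbolic fixed point of the fibre return map over $\xi^i$ persists for $\Psi_g$.

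Proposition 5 with $p=P_{j,g}$ gives
$$W^s(P_{j,g})\cap W^u(\Omega_g)\ne\emptyset,\qquad W^u(P_{j,g})\cap W^s(\Omega_g)\ne\emptyset .$$
So $\Omega_g$ and the orbit of $P_{j,g}$ form a cycle of co-index $j$, which proves (A).

Finally, the stable dimension is constant on a transitive hyperbolic set. The mixing set $\Delta_g$ contains $\Omega_g$ and $P_{1,g}$, whose indices differ, so it is not hyperbolic. This proves (B). ∎

## References

[BKR] P. G. Barrientos, Y. Ki, A. Raibekas, *Symbolic blender-horseshoes and applications*, Nonlinearity 27 (2014); arXiv:1211.7088.

[BR1] P. G. Barrientos, A. Raibekas, *Robust cycles and tangencies of large codimension*, arXiv:1509.05325.

[BR2] P. G. Barrientos, A. Raibekas, *Robust tangencies of large codimension*, Nonlinearity 30 (2017); arXiv:1707.05638.

[BR3] P. G. Barrientos, A. Raibekas, *Robustly non-hyperbolic transitive symplectic dynamics*, Discrete Contin. Dyn. Syst. 38 (2018); arXiv:1707.06473.

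[BBD] J. Bochi, C. Bonatti, L. J. Díaz, *Robust criterion for the existence of nonhyperbolic ergodic measures*, Comm. Math. Phys. 344 (2016); arXiv:1502.06535.

[BD] C. Bonatti, L. J. Díaz, *Persistent nonhyperbolic transitive diffeomorphisms*, Ann. of Math. 143 (1996).

[G] A. Gorodetski, *Regularity of central leaves of partially hyperbolic sets and its applications*, Izv. Math. 70 (2006).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer, 1977.

[IN] Yu. Ilyashenko, A. Negut, *Hölder properties of perturbed skew products and Fubini regained*, Nonlinearity 25 (2012); arXiv:1005.0173.

[NP] M. Nassiri, E. R. Pujals, *Robust transitivity in Hamiltonian dynamics*, Ann. Sci. Éc. Norm. Supér. 45 (2012); arXiv:1108.6012.
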